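\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Vfc}{\mathsf{V}_{\mathrm{fc}}}
\newcommand{\ispu}{\mathbb{ISP}_{\mathrm U}}
\newcommand{\hspu}{\mathbb{HSP}_{\mathrm U}}
\newcommand{\Wn}[1]{\mathbf{W}_{#1}}
\newcommand{\Ww}[1]{\mathbf{W}_{#1,\omega}}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Let}{\mathcal{A}}
\newcommand{\sm}{^{(m)}}

\begin{document}
\begin{frontmatter}
\title{Uniform Interpolation in H\'ajek's Basic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the coherent varieties of BL-algebras and of basic hoops. There are only countably many, and they include every variety with the amalgamation property. It follows that an axiomatic extension of H\'ajek's basic logic $\m{BL}$, or of its negation-free fragment, has right uniform deductive interpolation exactly when it has deductive interpolation. We also list the extensions that have left uniform deductive interpolation. In particular, $\m{BL}$ itself has the right uniform property but not the left one.
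\end{abstract}
\end{frontmatter}

\section{Introduction}

H\'ajek's basic logic $\m{BL}$ \cite{Haj98} is the common core of the fuzzy logics based on continuous triangular norms, among them \L ukasiewicz, G\"odel, and product logic. Its algebraic models, the BL-algebras, are accessible because the totally ordered ones decompose into ordinal sums of Wajsberg hoops \cite{AM03}. This decomposition has been especially useful for interpolation. Montagna used it to prove that $\m{BL}$ has the deductive interpolation property \cite{Mon06}, and Fussner and Santschi have since determined all of the countably many axiomatic extensions of $\m{BL}$ with this property \cite{FS24}.

An ordinary interpolant depends on both the premise and the conclusion. Pitts discovered that in intuitionistic logic it can be made to depend on only one of them \cite{Pit92}. For consequence relations this gives two properties, which were studied systematically in \cite{GMT17}. Below, $\bar x,\bar y,\bar z$ are disjoint finite lists of variables. A logic has \emph{right uniform deductive interpolation} if:
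\begin{quote}
For each $\varphi(\bar x,\bar y)$ there is $\chi(\bar y)$ such that $\varphi\vdash\psi\iff\chi\vdash\psi$ for all $\bar z$ and all $\psi(\bar y,\bar z)$.
\end{quote}
It has \emph{left uniform deductive interpolation} if:
\begin{quote}
For each $\psi(\bar y,\bar z)$ that follows from some formula not containing $\bar z$, there is $\chi(\bar y)$ such that $\varphi\vdash\psi\iff\varphi\vdash\chi$ for all $\bar x$ and all $\varphi(\bar x,\bar y)$.
\end{quote}
The proviso on $\psi$ is vacuous when a falsity constant is present. Each property implies deductive interpolation. Kowalski and Metcalfe \cite{KM19} showed that the right uniform property amounts to deductive interpolation together with \emph{coherence} of the corresponding variety, which means that finitely generated subalgebras of finitely presented algebras are finitely presented.

For superintuitionistic logics, the uniform properties hold whenever interpolation does \cite{GZ02}. Among extensions of $\m{BL}$, the situation is understood for the locally finite ones, where coherence is automatic, and for \L ukasiewicz logic, where projections of rational polyhedra supply the interpolants; see \cite{GMT17,MR23}. Quantifier elimination has been established for classes of BL-chains \cite{CMM11}, and it yields uniform Craig interpolants once new connectives are added \cite{BV99,Mon12}. On the negative side, \cite{KM19} refutes coherence for many varieties of residuated lattices by means of completions, but BL-algebras are not closed under these \cite{KL08}. To our knowledge, it has remained open whether $\m{BL}$ has either uniform property and which of its extensions do. The classification in \cite{FS24} does not address uniformity.

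We answer these questions in full. We first characterize the coherent varieties of BL-algebras and basic hoops by two explicit closure conditions (Theorem~\ref{t:main}). Both conditions follow from the amalgamation property, so every extension of $\m{BL}$ with deductive interpolation has right uniform deductive interpolation. Coherence is nevertheless rare. It holds for only countably many varieties, and it fails for the variety generated by a suitable continuous triangular norm. The left uniform property holds exactly when deductive interpolation holds and only the last component of a chain can be infinite (Theorem~\ref{t:left}). It therefore fails for $\m{BL}$.

Our method takes two ideas from \cite{FS24}. The first is that amalgamation need only be tested on \emph{essential} extensions of chains. We show that coherence is an asymptotic form of this essential amalgamation property, in which one arm of the span is an ultraproduct and the amalgam must be built factor by factor. The second is to describe classes of ordinal sums by regular expressions. In \cite{FS24} these serve to name particular varieties. Here we prove that every coherent variety has such a description.

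Section~\ref{s:prelim} collects background. Section~\ref{s:ess} gives the criterion for coherence in terms of essential extensions, and Section~\ref{s:coh} applies it to obtain the classification. Section~\ref{s:left} treats left uniform interpolants. Section~\ref{s:logic} states the results for logics, and Section~\ref{s:end} closes with some remarks.

\section{Preliminaries}\label{s:prelim}

A \emph{basic hoop} is an integral commutative residuated lattice $\langle A,\wedge,\vee,\cdot,\to,1\rangle$ satisfying $x(x\to y)\approx x\wedge y$ and $(x\to y)\vee(y\to x)\approx 1$. A \emph{BL-algebra} is a basic hoop with a constant $\bot$ for a least element. Throughout, $\V$ is either a variety of basic hoops (the \emph{hoop case}) or a variety of BL-algebras (the \emph{BL case}). A \emph{chain} is a totally ordered algebra, possibly trivial.

We use the following standard facts. Congruences correspond to filters, and $\V$ has the congruence extension property. The finitely subdirectly irreducible members of $\V$ are its chains. Every finite set of equations is equivalent to one of the form $t\approx 1$. We write $t\models s$ if $t\approx1$ implies $s\approx 1$ in $\V$, or equivalently in the chains of $\V$. By \cite{KM19}, $\V$ is coherent if and only if for every term $t(\bar x,\bar y)$ there is a term $s(\bar y)$ such that $t\models r\iff s\models r$ for all $r(\bar y)$.

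A \emph{Wajsberg chain} is a totally ordered basic hoop satisfying $(x\to y)\to y\approx x\vee y$. All groups below are totally ordered abelian groups, and $G_{\mathbb Q}$ denotes the divisible hull of $G$. Recall that the theory of non-trivial divisible such groups has quantifier elimination. For $0<u\in G$, let $T(G,u)$ be the Wajsberg chain on $[-u,0]$ with
\[
a\cdot b=\max(a+b,-u),\qquad a\to b=\min(b-a,0).
\]
Its unit $1$ is the zero of $G$. Put $T_n(K)=T(\mathbb Z\lex K,(n,0))$. The negative cone $K^-$ is a cancellative subalgebra of $T_n(K)$.

A non-trivial Wajsberg chain $\m C$ is either \emph{bounded}, and of the form $T(G,u)$ with $u$ a strong unit, or \emph{cancellative}, and of the form $K^-$ \cite{AP02,CDM00}. Its \emph{envelope} is $(G,u)$ in the first case and $(\mathbb Z\lex K,(1,0))$ in the second. An element $g$ is \emph{infinitesimal} if $l|g|<u$ for all $l\in\mathbb N$. The \emph{standard part} $\st\colon G\to\mathbb R$ is the order-preserving homomorphism with $\st(u)=1$, and its kernel consists of the infinitesimals. A bounded chain has \emph{rank} $n$ if $\st[G]=\frac1n\mathbb Z$, and \emph{infinite rank} if $\st[G]$ is dense.

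\begin{lemma}\label{l:env}
Let $\m C$ be a non-trivial Wajsberg chain with envelope $(G,u)$, and let $h\colon\m C\to T(G',u')$ be a homomorphism with non-trivial image. Then $h$ extends to an order-preserving homomorphism $G\to G'$ sending $u$ to $u'$. This extension is injective if $h$ is.
\end{lemma}
\begin{proof}
If $\m C$ is bounded, then $h(-u)$ is an idempotent other than $1$, so it equals $-u'$. Thus $h$ is a homomorphism of MV-chains, and the correspondence with unital groups applies \cite{CDM00}. If $\m C=K^-$, the image of $h$ is cancellative. It therefore consists of infinitesimals, on which no product is truncated. Hence $h$ extends to $K$, and then to $\mathbb Z\lex K$. In both cases the kernel is a convex subgroup omitting $u$, so it is trivial if $h$ is injective.
\end{proof}

The following chains, for $n\geq1$, will be called \emph{letters}:
\[
\Wn n=T(\mathbb Z,n),\qquad \Ww n=T_n(\mathbb Z),\qquad \m Z=\mathbb Z^-,\qquad \m R=T(\mathbb R,1).
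\]
We write $\m 2$ for $\Wn1$ and $\Let$ for the set of letters. The \emph{letter of} a non-trivial Wajsberg chain $\m C$, denoted $\lambda(\m C)$, is
\begin{itemize}
\item $\m Z$ if $\m C$ is cancellative;
\item $\Wn n$ if $\m C$ has rank $n$ and no non-zero infinitesimals, so that $\m C\cong\Wn n$;
\item $\Ww n$ if $\m C$ has rank $n$ and has non-zero infinitesimals;
\item $\m R$ if $\m C$ has infinite rank.
\end{itemize}
As in \cite{FS24}, $[\m C]$ stands for $\hspu(\m C)$. The next lemma is well known (cf.\ \cite{AM03,AP02,Gis02}); we recall the arguments.

\begin{lemma}\label{l:letters}
Let $\m C$ be a non-trivial Wajsberg chain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each letter $\m L$ we have $[\m L]=\ispu(\m L)$. Apart from trivial algebras, $[\Wn n]$ consists of the $\Wn d$ with $d\mid n$, the class $[\m Z]$ of the cancellative chains, $[\Ww n]$ of the chains that are cancellative or have rank dividing $n$, and $[\m R]$ of all Wajsberg chains.
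\item $\m C\in[\lambda(\m C)]$ and $\lambda(\m C)\in[\m C]$.
\item $\ispu(\m C)$ contains a finitely generated chain with the same letter as $\m C$. If $\m C$ is infinite, it also contains $\m Z$.
\item $\m R\in\ispu(\{\Wn n\mid n\geq1\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The listed classes are closed under $\hspu$, so it suffices to embed their members into ultrapowers of the letters. Every group embeds into an ultrapower of $\mathbb Z$ \cite{GK63}, which settles $\m Z$. A chain that is cancellative or has rank dividing $n$ embeds into $T_n(H_{\mathbb Q})$, where $H$ is its group of infinitesimals. This settles $\Ww n$. For $\m R$, note that $(G_{\mathbb Q},u)\equiv(\mathbb R,1)$. The case of $\Wn n$ is clear.

(ii) The first claim follows from (i). If $\m C$ is finite or cancellative, then $\lambda(\m C)\leq\m C$. If it has infinite rank, the standard part maps an ultrapower of $\m C$ onto $\m R$. In the remaining case, let $n$ be the rank. Choose $g$ with $\st(g)=1/n$ and an infinitesimal $e>|ng-u|$. In a non-principal ultrapower of $G$ over $\mathbb N$, factor out the convex subgroup generated by $e$. Then $u$ becomes divisible by $n$, while the class of $(me)_m$ remains a non-zero infinitesimal. This yields a copy of $\Ww n$.

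(iii) For chains that are cancellative or of finite rank, a subalgebra will do. A chain of infinite rank has an ultrapower containing both a non-zero infinitesimal and an element with irrational standard part.

(iv) The chain $T(\mathbb Q,1)$ is the directed union of the $\Wn{n!}$, and it is elementarily equivalent to $\m R$.
\end{proof}

The \emph{ordinal sum} $\bigoplus_i\m A_i$ of a totally ordered family of Wajsberg chains identifies their units and stacks their remaining elements in the given order. If $a\in A_i\setminus\{1\}$ and $b\in A_j$ with $i<j$, then $ab=b\to a=a$ and $a\to b=1$.

\begin{lemma}[\cite{AM03}; see also {\cite[Section 2]{FS24}}]\label{l:sums}
\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every non-trivial chain in $\V$ is, in a unique way, an ordinal sum of non-trivial Wajsberg chains, called its \emph{components}. In the BL case there is a first component, and it is bounded. Elements $a,b\neq1$ lie in the same component if and only if $(a\to b)\to b=(b\to a)\to a$.
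\item Ultraproducts commute with finite ordinal sums.
\item The homomorphic images of $\m A_1\oplus\dots\oplus\m A_k$ are the chains $\m A_1\oplus\dots\oplus\m A_{i-1}\oplus\m C$, where $\m C$ is a homomorphic image of $\m A_i$.
\end{enumerate}
\end{lemma}

Let $\Vfc$ be the class of chains in $\V$ with finitely many components. It contains all finitely generated chains of $\V$. For $\m A=\m A_1\oplus\dots\oplus\m A_k$, we write $\m A[j/\m C]$ for the result of replacing $\m A_j$ by $\m C$, and $\m A[J/\m C]$ when all positions in a set $J$ are replaced. In the BL case, first components are always required to be bounded and non-trivial. Lemma~\ref{l:sums}(ii) gives a principle that we use constantly:
\begin{equation}\label{e:spu}
\m A[j/\m C]\in\V\text{ for all }\m C\in\mathsf K\ \Longrightarrow\ \m A[j/\m C]\in\V\text{ for all }\m C\in\ispu(\mathsf K).
\end{equation}
We identify a word $\m L_1\cdots\m L_k$ over $\Let$ with the ordinal sum of its letters, and let $\Lang(\V)$ be the set of words that belong to $\V$. Put $\lambda(\m A)=\lambda(\m A_1)\cdots\lambda(\m A_k)$. Order the letters by $\m L\preceq\m M\iff\m L\in[\m M]$. By \eqref{e:spu}, $\Lang(\V)$ is closed under lowering letters and under deleting letters, subject to the convention on first components.

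An extension $\m B\leq\m A$ is \emph{essential} if every non-trivial congruence of $\m A$ restricts to a non-trivial congruence of $\m B$. For any extension $\m B\leq \m A$, factoring out a congruence that is maximal among those trivial on $\m B$ produces an essential extension of $\m B$ \cite{GL71}. A span of embeddings is \emph{essential} if its second embedding is essential. An \emph{amalgam} of a span is a pair of embeddings completing it to a commutative square. The variety $\V$ has the \emph{amalgamation property} (AP) if every span in $\V$ has an amalgam in $\V$. This is equivalent to deductive interpolation for $\models$ \cite{MMT14}. We need two results of Fussner and Santschi.

\begin{prop}[{\cite[Corollary 3.5, Propositions 4.10 and 5.10]{FS24}}]\label{p:FS}
Suppose that $\V$ has the AP.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every essential span of chains in $\V$ has an amalgam that is a chain in $\V$.
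\item If $\m A_1\oplus\dots\oplus\m A_k\in\Vfc$ and $\m C_i\in[\m A_i]$ for all $i$, then $\m C_1\oplus\dots\oplus\m C_k\in\V$.
\end{enumerate}
\end{prop}

\section{Essential extensions and coherence}\label{s:ess}

Fix a finite list of variables $\bar y$. A \emph{point} is a pair $(\m B,\bar b)$, taken up to isomorphism, where $\m B\in\V$ is a chain generated by the tuple $\bar b$. Points are just complete quantifier-free types. They form a compact metrizable space, whose clopen sets are the sets defined by quantifier-free formulas.

Fix also a non-principal ultrafilter $U$ on the positive integers. The phrase ``almost all'' will refer to $U$. The \emph{limit} of a sequence of points $(\m B\sm,\bar b\sm)$ is the point $(\m B,\bar b)$, where $\bar b=(\bar b\sm)_m/U$ and $\m B$ is the subalgebra of $\prod\m B\sm/U$ generated by $\bar b$. A quantifier-free formula holds at the limit if and only if it holds for almost all $m$. In particular, if $\m B$ is finite, then almost all terms of the sequence equal the limit.

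For a term $t(\bar x,\bar y)$, let $E(t)$ be the set of points $(\m B,\bar b)$ such that $t(\bar a,\bar b)=1$ for some tuple $\bar a$ in some chain $\m A\in\V$ extending $\m B$.

\begin{lemma}\label{l:E}
The following are equivalent for a point $(\m B,\bar b)$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(\m B,\bar b)\in E(t)$.
\item $r(\bar b)=1$ for every $r(\bar y)$ with $t\models r$.
\item $t(\bar a,\bar b)=1$ for some $\bar a$ in a finitely generated chain $\m A\in\V$ that is an essential extension of $\m B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (2)$\Rightarrow$(3) needs proof. Let $\m P\in\V$ be presented by the generators $\bar x,\bar y$ and the relation $t\approx1$. By (2), $\m B$ is a quotient of the subalgebra of $\m P$ generated by $\bar y$. By congruence extension, $\m B$ embeds into a quotient of $\m P$. A further quotient $\m A$ is an essential extension of $\m B$. Two non-trivial congruences of $\m A$ restrict to non-trivial congruences of the chain $\m B$, so they have non-trivial intersection. Hence $\m A$ is a chain.
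\end{proof}

The equivalence of the first two conditions below is close to the treatment of coherence in \cite{KM19,MR23}. The last condition connects coherence with essential amalgamation.

\begin{prop}\label{p:crit}
The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\V$ is coherent.
\item For each $t(\bar x,\bar y)$ there is $s(\bar y)$ such that $E(t)$ is the set of points satisfying $s\approx1$.
\item For each $t(\bar x,\bar y)$, if the limit of a sequence of points lies in $E(t)$, then so do almost all terms of the sequence.
\item Let $(\m B,\bar b)$ be the limit of $(\m B\sm,\bar b\sm)$, and let $\m B\leq\m A$ be an essential extension, where $\m A\in\V$ is a finitely generated chain. Then there are chains $\m A\sm\in\V$ extending $\m B\sm$ and an embedding $\m A\to\prod\m A\sm/U$ that is the identity on $\m B$.
\end{enumerate}
\end{prop}
\begin{proof}
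Lemma~\ref{l:E} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Lemma~\ref{l:E} and \L o\'s's theorem give (4)$\Rightarrow$(3).

(3)$\Rightarrow$(1). List the terms $r(\bar y)$ with $t\models r$ as $r_1,r_2,\dots$. If some $r_1\wedge\dots\wedge r_m$ entails all of them, it is the term required for coherence. Otherwise, for each $m$ choose a point that satisfies $r_1,\dots,r_m$ but not the whole list. By Lemma~\ref{l:E}, none of these points lies in $E(t)$, but their limit does. This contradicts (3).

(3)$\Rightarrow$(4). Let $\bar a,\bar b$ generate $\m A$. List the terms that take the value $1$ at $(\bar a,\bar b)$, and let $t_l$ be the meet of the first $l$ of them, with $t_0=1$. For each $m$, let $l(m)$ be the largest $l\leq m$ such that $(\m B\sm,\bar b\sm)\in E(t_l)$. Choose witnesses $\m A\sm$ and $\bar a\sm$ for this membership. By (3), for each $l$ we have $l(m)\geq l$ for almost all $m$. Hence $\bar a\mapsto(\bar a\sm)_m/U$ extends the identity on $\m B$ to a homomorphism $\m A\to\prod\m A\sm/U$. It is injective because $\m B\leq\m A$ is essential.
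\end{proof}

\section{Coherence in basic hoops and BL-algebras}\label{s:coh}

We begin with the two closure conditions that appear in the classification. Call $\V$ \emph{regular} if $\lambda(\m A)\in\Lang(\V)$ for every non-trivial $\m A\in\Vfc$. By Lemma~\ref{l:letters} and \eqref{e:spu}, regularity is equivalent to the conclusion of Proposition~\ref{p:FS}(ii). If $\V$ is regular, a chain $\m A$ with finitely many components belongs to $\V$ if and only if $\lambda(\m A)\in\Lang(\V)$.

The second condition says when an infinite letter may be raised to $\m R$. Call $\m Z$ a \emph{seed} of each infinite letter, and call $\m 2$ a \emph{seed} of each $\Wn n$ and of $\m R$. Let $\pi_j$ be the word $\m 2$ if we are in the BL case and $j>1$, and the empty word otherwise. The \emph{test words} for position $j$ in $w=\m L_1\cdots\m L_k$ are
\[
\pi_j\m R\quad\text{if }j=k,\qquad\qquad \pi_j\m R\,\m S\quad\text{with $\m S$ a seed of $\m L_k$, if }j<k.
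\]
Call $\V$ \emph{stable} if $w[j/\m R]\in\Lang(\V)$ whenever $w\in\Lang(\V)$, the letter $\m L_j$ is infinite, and some test word for position $j$ in $w$ belongs to $\Lang(\V)$.

We first show that coherence forces both conditions.

\begin{lemma}\label{l:convex}
Let $\m A\in\Vfc$, let $\bar b$ be a tuple in $\m A$, and let $s(\bar y,y)$ be a term. For each component $\m A_j$, the set $\{a\in A_j\setminus\{1\}\mid s(\bar b,a)=1\}$ is a finite union of convex sets.
\end{lemma}
\begin{proof}
Let $(G,u)$ be the envelope of $\m A_j$. We show by induction on $s$ that $A_j\setminus\{1\}$ splits into finitely many convex pieces, on each of which $a\mapsto s(\bar b,a)$ is either constant or a map $a\mapsto la+g$ into $A_j\setminus\{1\}$, with $l\in\mathbb Z$ and $g\in G$.

Consider an operation applied to two such maps on a common piece. If both are constant, so is the result. If just one takes its values in $A_j\setminus\{1\}$, the result is one of the two maps or the constant $1$. If both take their values there, the form of the result depends only on the sign of a map $a\mapsto la+g$. Such a map is monotone, so it cuts the piece into at most three convex parts.
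\end{proof}

\begin{lemma}\label{l:regular}
If $\V$ is coherent, then $\V$ is regular.
\end{lemma}
\begin{proof}
It suffices to prove that $\m A[j/\lambda(\m A_j)]\in\V$ for each $\m A\in\Vfc$ and each position $j$. By Lemma~\ref{l:letters}(iii) and \eqref{e:spu}, we may assume that $\m A_j$ is finitely generated. Membership in $\V$ is determined by finitely generated subalgebras, so we may assume the same of the other components. Let $\bar b$ generate $\m A$. If $\m A_j$ is finite or cancellative, then $\lambda(\m A_j)\leq\m A_j$ and we are done. So let $\m A_j=T(G,u)$ be infinite and bounded.

For $n\geq1$, let $X_n$ be the set of those $a\in A_j\setminus\{1\}$ that are $n$-th powers in some chain of $\V$ extending $\m A$. Apply Proposition~\ref{p:crit}(2) to the term $(x^n\to y)\wedge(y\to x^n)$, with retained variables $\bar y,y$. This gives a term $s$ such that $a\in X_n\iff s(\bar b,a)=1$. By Lemma~\ref{l:convex}, $X_n$ is a finite union of convex sets. It contains every element of $nG$ strictly between $-u$ and $0$. Moreover:
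\begin{equation}\label{e:root}
\begin{gathered}
\text{if $a\in X_n$ and $a>-u$, then there is a group $G'\geq G$}\\
\text{such that $a\in nG'$ and $\m A[j/T(G',u)]\in\V$.}
\end{gathered}
\end{equation}
Indeed, an $n$-th root $c$ of $a$ lies in the component of the extension that contains $\m A_j$. By Lemma~\ref{l:env}, this component has the form $T(G',u)$ with $G'\geq G$. Since $\max(nc,-u)=a>-u$, we get $nc=a$.

Suppose that $\m A_j$ has infinite rank, and fix $n$. Both $\st[nG]$ and $\st[-u+nG]$ are dense in $\mathbb R$. So some convex piece of $X_n$ contains two elements with different standard parts, and strictly between them lies an element $a\in-u+nG$. By \eqref{e:root}, we obtain $G'$ with $u\in nG'$, whence $\m A[j/\Wn n]\in\V$. Since $n$ was arbitrary, Lemma~\ref{l:letters}(iv) and \eqref{e:spu} give $\m A[j/\m R]\in\V$.

Suppose now that $\m A_j$ has rank $n$. Choose $g\in G$ with $\st(g)=1/n$, and put $e=-|ng-u|$, which is infinitesimal. We claim that there is $G'\geq G$ with $u\in nG'$ and $\m A[j/T(G',u)]\in\V$. If $e=0$, take $G'=G$. Otherwise $X_n$ contains $lne$ for every $l\geq1$. Some convex piece contains infinitely many of these elements, and hence contains $le$ for all sufficiently large $l$. Choose such an $l$ with $l\equiv1\pmod n$, and apply \eqref{e:root} to $le$. Then $e\in nG'$, and so $u\in nG'$, proving the claim. Finally, $u/n$ and any non-zero infinitesimal of $G$ generate a copy of $\mathbb Z\lex\mathbb Z$ in $G'$. Thus $\m A[j/\Ww n]\in\V$.
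\end{proof}

\begin{lemma}\label{l:stable}
If $\V$ is coherent or has the AP, then $\V$ is regular and stable.
\end{lemma}
\begin{proof}
Regularity follows from Lemma~\ref{l:regular} or Proposition~\ref{p:FS}(ii). Let $w=\m L_1\cdots\m L_k\in\Lang(\V)$ with $\m L_j$ infinite. Suppose that the test word $\pi_j\m R\,\m S$ lies in $\Lang(\V)$. If $j=k$, omit $\m S$ and the element $d$ throughout.

We choose a finitely generated chain $\m A$ with $\lambda(\m A)=w$. Put $\m A_i=\m L_i$ unless $\m L_i=\m R$. If $\m L_i=\m R$, put $K=\mathbb Z+\sqrt2\,\mathbb Z$ and take $\m A_i=T(K\lex\mathbb Z,(1,0))$, except that $\m A_k=T(K,1)$ when $\m S=\m 2$. Then $\m A\in\V$.

The chain $\m A_j$ has a coatom $c$, which generates a copy of $\m Z$. Let $d$ be the coatom of $\m A_k$ if $\m S=\m Z$, and the least element of $\m A_k$ if $\m S=\m 2$. Then $d$ generates a copy of $\m S$. Every non-trivial filter of $\m A$ contains $d$, or contains $c$ when $j=k$. So the subalgebra $\m B$ of $\m A$ generated by $c,d$ is an essential subalgebra. It is isomorphic to $\Ww1\m S$ in the BL case with $j=1$, and to $\pi_j\m Z\,\m S$ otherwise.

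Let $\m B\sm=\pi_j\Wn m\m S$, which belongs to $\V$. It is generated by $d$ and the coatom $c\sm$ of $\Wn m$. In the ultraproduct, $(c\sm)_m/U$ is a non-zero infinitesimal of $\prod\Wn m/U$. Hence $(\m B,c,d)$ is the limit of the points $(\m B\sm,c\sm,d)$.

By Proposition~\ref{p:crit}(4) or Proposition~\ref{p:FS}(i), some chain in $\V$ contains both $\m A$ and $\prod\m B\sm/U$ over $\m B$. Let $\m D$ be its component containing $c$. Then $\m D$ contains both $\m A_j$ and $\prod\Wn m/U$. So $\m A[j/\m D]\in\V$, and $\m D$ has infinite rank. By regularity, $w[j/\m R]=\lambda(\m A[j/\m D])\in\Lang(\V)$.
\end{proof}

For the converse, we have to transfer solutions of formulas from a limit to the terms of a sequence. We do this first for a single component. Call a sequence of Wajsberg chains \emph{tame} if, for some $N$, almost all of its terms lie in $[\Ww N]$. Call it \emph{wild} otherwise.

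\begin{lemma}\label{l:local}
Let $\m B$ and $\m B\sm$ be non-trivial Wajsberg chains such that $(\m B,\bar b)$ is the limit of $(\m B\sm,\bar b\sm)$. Let $\m C$ be a Wajsberg chain extending $\m B$, and suppose that $\m C\models\exists\bar x\,\varphi(\bar x,\bar b)$, where $\varphi$ is a quantifier-free formula in the language of hoops.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For almost all $m$, there is a Wajsberg chain $\m C\sm\geq\m B\sm$ such that $\m C\sm\models\exists\bar x\,\varphi(\bar x,\bar b\sm)$.
\item If the sequence is tame, then for almost all $m$ the entries of $\bar b\sm$ have the same standard parts as those of $\bar b$, and $\m C\sm$ can be chosen in $[\lambda(\m C)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(G,u)$ and $(G\sm,u\sm)$ be the divisible hulls of the envelopes of $\m C$ and $\m B\sm$. Replacing $G\sm$ by $G\sm\lex\mathbb Q$, we may assume that it has non-zero infinitesimals. By Lemma~\ref{l:env}, the envelope of $\m B$ embeds into both $G$ and $\prod G\sm/U$, respecting $\bar b$ and the distinguished units. Therefore:
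\begin{equation}\label{e:transfer}
\begin{gathered}
\text{a quantifier-free formula of ordered groups holds of $(\bar b,u)$}\\
\text{if and only if it holds of $(\bar b\sm,u\sm)$ for almost all $m$.}
\end{gathered}
\end{equation}
Rational coefficients may be allowed here, by clearing denominators.

(i) The statement $T(G,u)\models\exists\bar x\,\varphi(\bar x,\bar b)$ is expressed by a formula of ordered groups in $\bar b,u$. By quantifier elimination and \eqref{e:transfer}, the chain $\m C\sm=T(G\sm,u\sm)$ works for almost all $m$.

(ii) Let $b$ be an entry of $\bar b$. By tameness, $\st(b\sm)$ ranges over a finite set, so it has one rational value $q$ for almost all $m$. Applying \eqref{e:transfer} to the inequalities $l|b-qu|<u$ shows that $\st(b)=q$.

If $\lambda(\m C)=\m R$, then (i) suffices. If $\m C$ is finite, then $(\m B\sm,\bar b\sm)\cong(\m B,\bar b)$ for almost all $m$, and we take $\m C\sm\cong\m C$. It remains to treat $\lambda(\m C)=\Ww n$ and $\lambda(\m C)=\m Z$. In the latter case put $n=1$.

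Let $H$ and $H\sm$ be the groups of infinitesimals of $G$ and $G\sm$. They are non-trivial and divisible. For $c\in C$, put $\kappa(c)=n\st(c)\in\mathbb Z$ and $c^\circ=c-\st(c)u\in H$. Then $c\mapsto(\kappa(c),c^\circ)$ embeds $\m C$ into $T_n(H)$. For almost all $m$, the same prescription embeds $\m B\sm$ into $T_n(H\sm)$, and the generators receive the same first coordinates as those of $\m B$.

Choose $\bar a$ with $\m C\models\varphi(\bar a,\bar b)$. For a group $K$, consider the following statement about tuples $\bar v,\bar v'$ in $K$: the pairs $(\kappa(a_i),v_i)$ and $(\kappa(b_i),v_i')$ belong to $T_n(K)$ and satisfy $\varphi$ there. Since the first coordinates are fixed integers, this is expressed by a quantifier-free formula $\theta(\bar v,\bar v')$ of ordered groups that does not depend on $K$. In non-trivial divisible groups, $\exists\bar v\,\theta$ is equivalent to a quantifier-free formula $\theta'(\bar v')$.

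Now $\theta'(\bar b^\circ)$ holds. Each entry of $\bar b^\circ$ is a fixed rational combination of $\bar b$ and $u$. So \eqref{e:transfer} shows that $\theta'((\bar b\sm)^\circ)$ holds for almost all $m$. Hence $\varphi(\bar x,\bar b\sm)$ has a solution in $T_n(H\sm)\in[\Ww n]$. If $\m C$ is cancellative, all the first coordinates are $0$, so the solution and $\bar b\sm$ lie in $(H\sm)^-\in[\m Z]$.
\end{proof}

Now let $(\m B,\bar b)$ be the limit of arbitrary points $(\m B\sm,\bar b\sm)$ of $\V$, with $\m B$ non-trivial. In the BL case, regard $\bot$ as an extra entry of each tuple. By Lemma~\ref{l:sums}(i), quantifier-free formulas determine which entries equal $1$, which of the other entries share a component, and how these components are ordered. So for almost all $m$, the components $\m B_i\sm$ of $\m B\sm$ correspond to the components $\m B_i$ of $\m B$. Each is generated by the tuple $\bar b_i\sm$ of the entries other than $1$ that it contains, and $(\m B_i,\bar b_i)$ is the limit of $(\m B_i\sm,\bar b_i\sm)$. Call $\m B_i$ \emph{tame} or \emph{wild} according as this sequence is. When $\m B\leq\m A\in\Vfc$, we index each component of $\m B$ by the position of the component of $\m A$ containing it.

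\begin{lemma}\label{l:lift}
In this situation, suppose that $\V$ is regular and $\m B\leq\m A\in\Vfc$. Let $J$ be the set of positions of the wild components of $\m B$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each wild component is infinite, and $\m B[J/\m R]\in\V$.
\item Suppose that $\m A[J/\m R]\in\V$ and $\m A\models\exists\bar x\,\varphi(\bar x,\bar b)$, where $\varphi$ is quantifier-free. Then for almost all $m$, some chain $\m A\sm\in\V$ extending $\m B\sm$ satisfies $\exists\bar x\,\varphi(\bar x,\bar b\sm)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A finite component is isomorphic to almost all $\m B_i\sm$, so it is tame. If $\m B_i$ is wild, then for each $N$ almost all $\m B_i\sm$ lie outside $[\Ww{N!}]$, and so have rank greater than $N$. Hence $\prod\m B_i\sm/U$ has infinite rank. The chain $\prod\m B\sm/U\cong\bigoplus_i(\prod\m B_i\sm/U)$ belongs to $\Vfc$. By regularity, we may replace its components at positions in $J$ by $\m R$. The resulting chain contains $\m B[J/\m R]$.

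(ii) Put $\m M_i=\m R$ for $i\in J$, and $\m M_i=\lambda(\m A_i)$ otherwise. By regularity, $\m M_1\cdots\m M_k\in\Lang(\V)$. Choose $\bar a$ with $\m A\models\varphi(\bar a,\bar b)$. Let $X$ be the finite set consisting of $1$, $\bar a$, $\bar b$, and the values at $(\bar a,\bar b)$ of all subterms occurring in $\varphi$.

Let $\varphi_i(\bar x_i,\bar b_i)$ be the diagram of the partial hoop $X\cap A_i$. It states that distinct elements are distinct, says which element is $1$, and records every instance of an operation whose arguments and value lie in $X\cap A_i$. If $\m A_i$ contains a component of $\m B$, then Lemma~\ref{l:local} gives, for almost all $m$, a chain $\m A_i\sm\in[\m M_i]$ that extends $\m B_i\sm$ and satisfies $\exists\bar x_i\,\varphi_i(\bar x_i,\bar b_i\sm)$. For all other $i$, put $\m A_i\sm=\m A_i$.

By \eqref{e:spu}, the chain $\m A\sm=\bigoplus_i\m A_i\sm$ belongs to $\V$, and it extends $\m B\sm$. The chosen solutions define an injection $X\to A\sm$ sending $\bar b$ to $\bar b\sm$. Within one component, this map preserves the operations that are defined in $X$, by the choice of $\varphi_i$. Across components it preserves them by the definition of ordinal sums. It therefore carries $\bar a$ to a solution of $\varphi(\bar x,\bar b\sm)$.
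\end{proof}

We can now prove the classification.

\begin{thm}\label{t:main}
A variety of BL-algebras or of basic hoops is coherent if and only if it is regular and stable.
\end{thm}
\begin{proof}
One direction is Lemma~\ref{l:stable}. For the other, let $\V$ be regular and stable. We verify Proposition~\ref{p:crit}(3). Let $(\m B,\bar b)\in E(t)$ be the limit of $(\m B\sm,\bar b\sm)$. We may assume that $\m B$ is non-trivial. By Lemma~\ref{l:E}, the equation $t(\bar x,\bar b)\approx1$ has a solution in an essential extension $\m A=\m A_1\oplus\dots\oplus\m A_k\in\Vfc$ of $\m B$. Let $J$ be the set of wild positions. By Lemma~\ref{l:lift}(ii), it suffices to show that $\m A[J/\m R]\in\V$.

Since $A_k$ is a non-trivial filter of $\m A$, the last component of $\m B$ has position $k$. We claim that $\ispu(\m B_k)$ contains a seed $\m S$ of $\lambda(\m A_k)$. If $\m B_k$ is infinite, then so is $\lambda(\m A_k)$, and $\m S=\m Z$ works by Lemma~\ref{l:letters}(iii). If $\m B_k$ is finite, then $\m A_k$ is bounded, and its infinitesimals form a filter of $\m A$ that meets $B$ only in $1$. This filter is trivial because the extension is essential. So $\lambda(\m A_k)$ is $\m R$ or some $\Wn n$, and $\m S=\m2$ works.

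By Lemma~\ref{l:lift}(i), $\m B[J/\m R]\in\V$. Deleting components and applying \eqref{e:spu}, we obtain $\pi_j\m R\,\m S\in\Lang(\V)$ for each $j\in J$ with $j<k$. Likewise, $\pi_k\m R\in\Lang(\V)$ if $k\in J$. The same lemma shows that $\lambda(\m A_j)$ is infinite for all $j\in J$.

Start with $\lambda(\m A)\in\Lang(\V)$, and apply stability at the positions in $J$ in increasing order. The last letter can change only at the final step, so the words just exhibited are test words at each step. We conclude that $\lambda(\m A)[J/\m R]\in\Lang(\V)$, and hence $\m A[J/\m R]\in\V$.
\end{proof}

Combining this with Lemma~\ref{l:stable} gives the following.

\begin{cor}\label{c:AP}
Every variety of BL-algebras or basic hoops with the amalgamation property is coherent. In particular, the varieties of all BL-algebras and of all basic hoops are coherent.
\end{cor}

We next describe the regular varieties explicitly, using the notation of \cite{FS24}. An \emph{expression} is a string $E_1\cdots E_n$ in which each $E_i$ is either a letter or has the form $(\m L_1\cdots\m L_p)^*$. It denotes the class $[E_1\cdots E_n]$ of all chains $\m C_1\oplus\dots\oplus\m C_n$, where $\m C_i\in[E_i]$ if $E_i$ is a letter, and $\m C_i$ is a finite ordinal sum of members of $[\m L_1]\cup\dots\cup[\m L_p]$ in the starred case. In the BL case, $E_1$ must be a letter other than $\m Z$.

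We use the topological version of Higman's lemma \cite{FGL20,GL13}. Let $X$ be a Noetherian space, and give $X^*$ the topology generated by the sets $X^*O_1X^*\cdots X^*O_kX^*$ with all $O_i$ open. Then $X^*$ is Noetherian. Its irreducible closed sets are the finite concatenations of sets of two kinds: $F^*$ with $F$ closed, and $C\cup\{\text{empty word}\}$ with $C$ irreducible closed.

\begin{prop}\label{p:expr}
$\V$ is regular if and only if $\Vfc$ is, up to trivial algebras, a finite union of classes denoted by expressions.
\end{prop}
\begin{proof}
Such a union is closed under $\m A\mapsto\lambda(\m A)$, which gives one direction. For the other, let $\V$ be regular, and consider the hoop case first. Topologize $\Let$ by taking as closed sets $\Let$ itself and the finite $\preceq$-downsets. This space is Noetherian, and its irreducible closed sets are the principal downsets.

We show that $\Lang(\V)$ is closed in $\Let^*$. Let $w=\m L_1\cdots\m L_k\notin\Lang(\V)$. For each $m$, the set
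\[
O_{i,m}=\{\m L\in\Let\mid \m L_i\preceq\m L\text{ or }\m L\not\preceq\Ww{m!}\}
\]
is an open neighbourhood of $\m L_i$. Suppose that $\Let^*O_{1,m}\Let^*\cdots\Let^*O_{k,m}\Let^*$ meets $\Lang(\V)$ for every $m$. After deleting and lowering letters, we get words $w\sm\in\Lang(\V)$ of length $k$ in which the $i$-th letter is $\m L_i$ or has rank greater than $m$. The $i$-th component of $\prod w\sm/U$ then has letter $\m L_i$ or $\m R$. Regularity gives $w\in\Lang(\V)$, a contradiction.

So $\Lang(\V)$ is closed, and is therefore a finite union of irreducible closed sets. Each of these is the set of words in the class denoted by an expression. Regularity transfers this description from $\Lang(\V)$ to $\Vfc$. In the BL case the same argument applies in $(\Let\setminus\{\m Z\})\times\Let^*$. Here we use that a product of two Noetherian spaces is Noetherian, and that its irreducible closed sets are the products of irreducible closed sets.
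\end{proof}

\begin{cor}
There are exactly countably infinitely many coherent varieties of BL-algebras, and likewise of basic hoops.
\end{cor}
\begin{proof}
There are countably many expressions, and $\Vfc$ determines $\V$. The varieties generated by the chains $\Wn n$ are distinct and locally finite, and hence coherent.
\end{proof}

\begin{example}\label{e:examples}
By Lemma~\ref{l:letters}(ii), every variety of MV-algebras or Wajsberg hoops is regular, and each is trivially stable. So coherence does not imply the AP. The next two examples show that both conditions in Theorem~\ref{t:main} can fail.

Let $\m C=T(\mathbb Z\lex\mathbb Z,(2,1))$, and let $\V$ be generated by the BL-chain $\m C\oplus\m2$. By J\'onsson's lemma and Lemma~\ref{l:sums}, a chain in $\V$ with two components has its first component in $\ispu(\m C)$. That component contains no fixed point of negation. Since $\lambda(\m C)=\Ww2$ contains one, $\V$ is not regular.

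Now take the continuous triangular norm that is the ordinal sum of two \L ukasiewicz norms followed by one product norm. It generates the variety with $\Vfc=[\m R\,\m R\,\m 2\,\m Z]$, which is regular. The words $\m R\,\m R\,\m2\,\m Z$ and $\m 2\,\m R$ belong to $\Lang(\V)$, but $\m R\,\m R\,\m2\,\m R$ does not. So this variety is not stable, and hence not coherent.
\end{example}

\section{Left uniform interpolation in basic hoops and BL-algebras}\label{s:left}

We say that $\V$ has \emph{left uniform interpolation} if $\models$ has the left uniform property stated in the introduction. Call $\V$ \emph{thin} if, in every member of $\Vfc$, all components other than the last are finite.

\begin{lemma}\label{l:notthin}
If $\V$ has left uniform interpolation, then $\V$ is thin.
\end{lemma}
\begin{proof}
Consider the term
\[
t(y_1,y_2,z)=\bigl(((z\to y_1)\to y_1)\cdot y_2\bigr)\to(z\vee y_1),
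\]
evaluated in a chain. Clearly $t=1$ if $y_1=1$ or $z=1$. Suppose that neither holds. If the component of $z$ is not above that of $y_1$, then $(z\to y_1)\to y_1=z\vee y_1$, so $t=1$. If it is above, then $t=y_2\to z$. Thus $t\neq1$ forces $y_2>z$ with $z$ in a higher component than $y_1$, and then $y_2^m>y_1$ for all $m$. It follows that $y_2^m\to y_1\models t$ for every $m$.

Let $s(y_1,y_2)$ be a left uniform interpolant for $t$. Then $s\models t$, and $y_2^m\to y_1\models s$ for all $m$. Suppose that $\V$ is not thin. By Lemma~\ref{l:letters}(iii), some chain in $\V$ has an element $a$ that generates a copy of $\m Z$ as a hoop, and an element $c\neq1$ in a higher component. Since $t(a,1,c)=c\neq1$, we have $s(a,1)\neq1$.

On the other hand, $s(a^m,a)=1$ for all $m$. Hence $s(a^*,a)=1$ in the ultrapower, where $a^*=(a^m)_m/U$. The elements $a^*$ and $a$ generate the hoop $(\mathbb Z\lex\mathbb Z)^-$. Projection onto the first coordinate gives a homomorphism with $a^*\mapsto a$ and $a\mapsto1$. In the BL case it extends to the BL-subalgebra generated by $a^*$ and $a$. To see this, note that the subalgebra is $T_1(\mathbb Z\lex\mathbb Z)$ if $a$ lies in the first component, and $\m 2\oplus(\mathbb Z\lex\mathbb Z)^-$ otherwise. Therefore $s(a,1)=1$, a contradiction.
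\end{proof}

For the converse, we need a way to turn a homomorphism into an embedding.

\begin{lemma}\label{l:down}
Let $h\colon\m B\to\m C$ be a homomorphism of Wajsberg chains with non-trivial image. Then $h=g\circ f$ for some Wajsberg chain $\m C'$, some embedding $f\colon\m B\to\m C'$, and some surjective homomorphism $g\colon\m C'\to\m C$. If $\m C$ is infinite, then moreover $\lambda(\m C')=\lambda(\m C)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:env}, $h$ extends to a map of envelopes $(G,u)\to(G',u')$. Let $K$ be its kernel. Since $u\notin K_{\mathbb Q}$, there is a homomorphism $\rho\colon G\to K_{\mathbb Q}$ that is the identity on $K$ and sends $u$ to $0$. Then $f(x)=(h(x),\rho(x))$ is an order-embedding of $G$ into $G'\lex K_{\mathbb Q}$ that sends $u$ to $(u',0)$.

Let $\m C'$ be the subalgebra of $T(G'\lex K_{\mathbb Q},(u',0))$ consisting of the pairs with first coordinate in $C$, and let $g$ be the projection. Passing from $\m C$ to $\m C'$ preserves cancellativity, rank, and the presence of non-zero infinitesimals. So it preserves the letter when $\m C$ is infinite.
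\end{proof}

For a term $t(\bar y,\bar z)$, let $N(t)$ be the set of points $(\m B,\bar b)$ such that $t(h(\bar b),\bar a)\neq1$ for some homomorphism $h$ from $\m B$ into a chain $\m A\in\V$ and some tuple $\bar a$ in $\m A$.

\begin{lemma}\label{l:clopen}
If $\V$ is thin and has the AP, then $N(t)$ is clopen.
\end{lemma}
\begin{proof}
Taking ultraproducts of witnesses shows that $N(t)$ is closed. To see that it is open, let $(\m B,\bar b)\in N(t)$ be the limit of $(\m B\sm,\bar b\sm)$. We show that almost all of these points lie in $N(t)$. We may assume that $\m B$ is infinite. Choose witnesses $h,\m A,\bar a$ with $\m A=\m A_1\oplus\dots\oplus\m A_k$ finitely generated.

By thinness, $\m B=\m F\oplus\m B'$, where $\m B'$ is the last component and $\m F$ is finite, possibly trivial. For almost all $m$ we correspondingly have $\m B\sm=\m F\oplus\m B'{}\sm$, with the same generators in $\m F$.

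If $h[B']=\{1\}$, then $h$ factors through $\m F$. If $\m B'$ is tame and $h[B']$ is finite and non-trivial, then $h$ factors through $\m F\oplus\st[\m B']$. In either case, the same finite algebra is a quotient of almost every $\m B\sm$, with matching generators; the second case uses Lemma~\ref{l:local}(ii). So these two cases are settled.

In the remaining cases, $h$ is injective on $\m F$ and maps $\m B'$ non-trivially into a component $\m A_j$. Moreover, $h[B']$ is infinite or $\m B'$ is wild. Recall that $\V$ is regular and stable, by Lemma~\ref{l:stable}. We claim that $j=k$, and that $\m A[k/\m R]\in\V$ if $\m B'$ is wild.

If $h[B']$ is infinite, then $j=k$ by thinness. Suppose that $\m B'$ is wild. Lemma~\ref{l:lift}(i), applied to $\m B\leq\m B$, gives $\m F\oplus\m R\in\V$, and hence $\pi_j\m R\in\Lang(\V)$. If $\m A_j$ is infinite, then $j=k$ by thinness, and stability gives $\m A[k/\m R]\in\V$. If $\m A_j$ is finite, embed $\pi_j\m 2$ into $\m A$ using the least element of $\m A_j$, and embed it also into $\pi_j\m R$. The second embedding is essential because $\m R$ is simple. By Proposition~\ref{p:FS}(i), this span has a chain amalgam in $\V$, and the amalgam contains $\m A[j/\m R]$. Thinness now gives $j=k$. This proves the claim.

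Apply Lemma~\ref{l:down} to $h\colon\m B'\to\m A_k$, obtaining $\m C'$, and put $\m A'=\m A[k/\m C']$. Then $\m A'\in\V$. This follows from regularity if $\m A_k$ is infinite, and from the claim if $\m B'$ is wild. Because $k$ is the last position, $h$ factors as an embedding $\m B\to\m A'$ followed by a surjective homomorphism $\m A'\to\m A$. Lifting $\bar a$ to $\m A'$ shows that $\m A'\models\exists\bar z\,(t(\bar b,\bar z)\neq1)$.

Only $\m B'$ can be wild, and if it is, then $\m A'[k/\m R]=\m A[k/\m R]\in\V$. So Lemma~\ref{l:lift}(ii) applies, and almost all the points $(\m B\sm,\bar b\sm)$ lie in $N(t)$.
\end{proof}

\begin{thm}\label{t:left}
A variety of BL-algebras or of basic hoops has left uniform interpolation if and only if it is thin and has the amalgamation property.
\end{thm}
\begin{proof}
Left uniform interpolation implies deductive interpolation, and hence the AP. It implies thinness by Lemma~\ref{l:notthin}.

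Conversely, let $\V$ be thin with the AP, and let $t(\bar y,\bar z)$ follow from some term not containing $\bar z$. By deductive interpolation, $t$ follows from a term in $\bar y$. Observe that a term $r(\bar y)$ entails $t$ if and only if $r\neq1$ at every point of $N(t)$. In particular, the trivial point lies in the complement $O$ of $N(t)$, so $O$ is non-empty.

Let $p\in N(t)$ and $q\in O$. Then $p$ is not a homomorphic image of $q$, since otherwise $q\in N(t)$. So some term equals $1$ at $q$ but not at $p$. By Lemma~\ref{l:clopen}, both $O$ and $N(t)$ are compact. For fixed $p$, a finite join of such terms therefore equals $1$ throughout $O$, and it differs from $1$ at $p$ because $p$ is a chain. A finite meet of these joins is a term $s(\bar y)$ that equals $1$ exactly on $O$.

Thus $s\models t$, and $r\models s$ for every $r(\bar y)$ with $r\models t$. By deductive interpolation, the latter remains true for terms $r(\bar x,\bar y)$.
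\end{proof}

\section{Logical consequences}\label{s:logic}

Axiomatic extensions of $\m{BL}$ correspond to varieties of BL-algebras, and those of its negation-free fragment correspond to varieties of basic hoops. Under this correspondence, $\vdash$ is the relation $\models$. Right uniform deductive interpolation is the conjunction of deductive interpolation and coherence. So Corollary~\ref{c:AP} and Theorem~\ref{t:left} yield the following.

\begin{thm}
Let $\m L$ be an axiomatic extension of $\m{BL}$ or of its negation-free fragment.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\m L$ has right uniform deductive interpolation if and only if it has deductive interpolation.
\item $\m L$ has left uniform deductive interpolation if and only if it has deductive interpolation and its variety is thin. In that case it has both uniform properties.
\end{enumerate}
\end{thm}

The logics in (i) are thus exactly those listed in \cite[Theorems 4.16 and 5.11]{FS24}. Selecting the thin members of those lists makes (ii) explicit.

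\begin{cor}
A non-trivial variety $\V$ of basic hoops has left uniform interpolation if and only if $\Vfc$ is one of the following classes, where $\m L$ is a letter and $n\geq1$:
\[
[\m L],\quad[\Wn n^*],\quad[\Wn n^*\Ww n],\quad[\Wn n]\cup[\m Z],\quad[\Wn n^*]\cup[\m Z],\quad[\Wn n\m Z],\quad[\Wn n^*\m Z].
\]
A non-trivial variety $\V$ of BL-algebras has left uniform interpolation if and only if $\Vfc$ is one of
\[
[\m L],\qquad[\Wn l]\oplus\mathsf K,\qquad([\Wn l]\oplus\mathsf K)\cup[\Ww l],
\]
where $\m L\neq\m Z$ is a letter, $l\geq1$, the class $\mathsf K$ comes from the first list, and first components are read as MV-chains.
\end{cor}

In particular, \L ukasiewicz, G\"odel, and product logic have both uniform properties. The logic $\m{BL}$ and its negation-free fragment have the right uniform property only, and the proof of Lemma~\ref{l:notthin} exhibits a formula in three variables with no left uniform interpolant.

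Theorem~\ref{t:main} also has content for logics without interpolation. It identifies the extensions in which every formula has a strongest consequence in each subset of its variables. By Example~\ref{e:examples}, this can fail even for the logic of a single continuous triangular norm.

\section{Concluding remarks}\label{s:end}

Above intuitionistic logic, interpolation brings both uniform properties with it. Above $\m{BL}$ it brings only the right one, and essential extensions account for the difference. A solution of $t\approx1$ survives in quotients, so it can always be found in an essential extension. A solution of $t\not\approx1$ may need an additional higher component. Such a component can detect an exact equality in an infinite component below it, and this is what rules out a weakest premise.

The proof of Proposition~\ref{p:crit} uses nothing about ordinal sums, and it applies unchanged to every variety of MTL-algebras. The passage from amalgamation to coherence, by contrast, depends on quantifier elimination inside Wajsberg components, and we do not know how far it extends. Our arguments also rely on compactness, so they give no bound on the size of uniform interpolants. Finding such bounds for $\m{BL}$ is a natural next problem.

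\end{document}
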